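\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vf}{{\varphi}}
\newcommand{\te}{{\theta}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\sig}{{\sigma}}
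\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\uH}{{\underline H}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{Fully coupled nonconventional averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the fully coupled nonconventional averaging setup
$X^\ve(n+1)=X^\ve(n)+\ve B(X^\ve(n),\eta_1^\ve(n),\dots,\eta^\ve_\ell(n))$,
$\eta_j^\ve(n+1)=F^j_{X^\ve(n)}(\eta_j^\ve(n))$, where $F_x$ are expanding
circle maps with pinched derivatives and all $\ell$ fast motions start at the
same random point. Under an explicit nonintegrability condition we prove the
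averaging principle, with exponentially small probability of an error. The
condition holds for generic $B$ unless the fast motion is insensitive to $x$
along some orbit. Without it the averaging principle can fail for $C^\infty$
systems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Nonconventional ergodic theory, which grew out of Furstenberg's work on multiple
recurrence (see \cite{Fu}), deals with sums in which one orbit is observed at
several times $n,2n,\dots,\ell n$ at once. For fast mixing systems its ergodic
theorems have been supplemented by central limit theorems \cite{KV1} and large
deviations estimates \cite{KV2}. Kifer \cite{Ki2} carried the subject over to
averaging and proved that a slow motion driven in this way has asymptotically
Gaussian deviations from the averaged one. It is essential there that the fast
motion does not feel the slow one.

For the case when it does, Section 7 of \cite{Ki2} proposes the fully coupled
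setup
\begin{equation}\label{1.1}
\begin{split}
X^\ve(n+1)&=X^\ve(n)+\ve B\big(X^\ve(n),\eta^\ve_1(n),\dots,\eta^\ve_\ell(n)\big),\\
\eta^\ve_j(n+1)&=F^j_{X^\ve(n)}(\eta^\ve_j(n)),\qquad
\eta^\ve_1(0)=\dots=\eta^\ve_\ell(0).
\end{split}
\end{equation}
Thus $\ell$ copies of the fast system leave the same point with speeds
$1,\dots,\ell$. A continuous time example with torus rotations is discussed
there, and the validity of the averaging principle is otherwise left as a
problem. Here we take up this problem for expanding maps $F_x$ of the circle.

For $\ell=1$ fully coupled averaging goes back to Anosov \cite{An}. For
hyperbolic and expanding fast motions it is well understood after the work of
Bakhtin \cite{Bak}, Kifer \cite{Ki1}, Dolgopyat \cite{Do} and De Simoi and
Liverani \cite{DL}. These results need an initial distribution which is smooth
along manifolds that become equidistributed under the frozen fast motion. In
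(\ref{1.1}) the fast motion expands in $\ell$ directions, while the initial
distribution sits on a curve. After $O(\ln\frac1\ve)$ steps this curve is
nearly parallel to the $\eta_\ell$-axis, and the frozen system does not
equidistribute such curves. The method of \cite{Ki2} is not available either.
It uses the fact that the $\eta_j$'s are pieces of one orbit, and the coupling
destroys this relation within $O(\ln\frac1\ve)$ steps out of the $1/\ve$ which
have to be controlled.

We show that the same instability produces averaging by a different mechanism.
The fastest variable acts through $X^\ve$ as a noise of size $\ve$ on the other
ones, and after a delay of order $\ln\frac1\ve$ this noise randomizes them.
Assuming that the expansion rates of the $\ell$ fast motions are separated, we
prove three statements. Under a nonintegrability condition the averaging
principle holds outside an event of probability $e^{-c/\ve}$
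(Theorem \ref{thm2.3}). For this only $\eta_\ell^\ve(0)$ has to be random, and
the other fast variables may start at any prescribed points. The condition is
open and dense (Theorem \ref{thm2.4}). Finally, the averaging principle is
false for some $C^\infty$ systems (\ref{1.1}), even with affine maps $F_x$
preserving Lebesgue measure (Theorem \ref{thm2.5}). This cannot happen when
$\ell=1$ or when $F_x$ does not depend on $x$.

Our problem is related to the rigidity of u-Gibbs measures, that is, to the
question whether smoothness along strong unstable curves forces smoothness in
the weaker unstable directions. Such rigidity was established for individual
systems by Katz \cite{Ka}, by Alvarez, Leguil, Obata and Santiago \cite{ALOS}
and, for surface endomorphisms, by Cantarino and Santiago \cite{CS}. Those
theorems concern invariant measures of a fixed map. We need an estimate on a
finite time interval as the coupling, and with it the nonintegrability, tends
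to zero, and we do not use them.

Instead, we reduce the problem to an entropy estimate for functions of
Weierstrass type. The scheme of this estimate, exponential separation followed
by an inverse theorem for convolutions, is due to Hochman \cite{Ho}. It was
developed by B\'ar\'any, Hochman and Rapaport \cite{BHR} and applied to
Weierstrass functions by Ren and Shen \cite{RS}, and our nonintegrability
condition is modelled on condition (H) of \cite{RS} (see also \cite{Ts}). In
our situation the coefficients of these functions are read off an orbit about
which nothing is known in advance. So the estimate must be uniform over all
orbits, and the ergodic theory used in \cite{BHR,RS} is replaced by a
superadditivity argument for the worst case. We also use Dolgopyat's standard
pairs \cite{Do,DL} and the decomposition of $B$ from \cite{KV1,Ki2}.

\section{Preliminaries and main results}\label{sec2}

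Let $\bbT=\bbR/\bbZ$ and $\ell\ge2$. We treat a more general system than
(\ref{1.1}), namely
\begin{equation}\label{2.1}
\begin{split}
X^\ve(n+1)&=X^\ve(n)+\ve B(X^\ve(n),\eta^\ve(n)),\\
\eta_j^\ve(n+1)&=f_{j,X^\ve(n)}(\eta_j^\ve(n))+\ve A_j(X^\ve(n),\eta^\ve(n)),
\quad j=1,\dots,\ell,
\end{split}
\end{equation}
where $X^\ve\in\bbR^d$ and $\eta^\ve=(\eta_1^\ve,\dots,\eta^\ve_\ell)\in\bbT^\ell$.
The circle maps $f_{j,x}(y)=f_j(x,y)$ are identified with their lifts to
$\bbR$, and $f_j'$ is the derivative in $y$. Let $C_b^\infty$ be the Fr\'echet
space of bounded smooth functions with bounded derivatives of each order.

\begin{assumption}\label{ass2.1}
The functions $B$, $A=(A_1,\dots,A_\ell)$, $f_j'$ and $\partial_xf_j$ belong to
$C_b^\infty$. There are $\la>1$ and $\te\in(0,1)$ such that for all $x$,
\begin{equation}\label{2.2}
\min f'_{1,x}\ge\la\quad\mbox{and}\quad
\max f'_{j,x}\le\te\min f'_{j+1,x},\quad j=1,\dots,\ell-1.
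\end{equation}
\end{assumption}

The system (\ref{1.1}) corresponds to $A=0$ and $f_{j,x}=F_x^j$. If
$1<\la\le F_x'\le\bar\la$ then (\ref{2.2}) holds provided
$\bar\la^{\ell-1}<\la^\ell$. Without any pinching it holds for
$f_{j,x}=F_x^{\al_j}$ when the speeds satisfy
$\al_{j+1}/\al_j>\ln\bar\la/\ln\la$. We set $L=\sup f_\ell'$.

We recall some standard facts (see \cite{Ba1,Ba2}). Each $f_{j,x}$ has a unique
absolutely continuous invariant probability $\mu_{j,x}$, whose density is
positive and depends smoothly on $x$. Its transfer operator contracts Lipschitz
functions of zero mean exponentially fast, uniformly for $x$ in a compact set.
The averaged motion $\bar Z$ is defined by
\begin{equation}\label{2.3}
\frac{d\bar Z(u)}{du}=\bar B(\bar Z(u)),\quad\bar Z(0)=x_0,\quad
\bar B(x)=\int B(x,\eta)\,d\mu_{1,x}(\eta_1)\cdots d\mu_{\ell,x}(\eta_\ell).
\end{equation}

Next, we describe how the fastest variable acts on the $j$-th one, $j<\ell$.
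The series
$s_j(x,y)=\sum_{k\ge0}\partial_xf_j(x,f_{j,x}^ky)/(f_{j,x}^{k+1})'(y)$
defines a bounded H\"older continuous row vector which satisfies
\begin{equation}\label{2.4}
f'_{j,x}(y)s_j(x,y)=\partial_xf_j(x,y)+s_j(x,f_{j,x}y).
\end{equation}
Write $\eta=(b,t)$ with $b\in\bbT^{\ell-1}$ and $t=\eta_\ell$, and set
\begin{equation}\label{2.5}
a_j(x,b,t)=s_j(x,f_{j,x}b_j)B(x,b,t)+A_j(x,b,t).
\end{equation}
Let $D$ be the degree of $g=f_{\ell,x}$ and let $h_i(t)=g^{-1}(t+i)$,
$i=0,\dots,D-1$, be its inverse branches on $\bbR$. For a sequence
$p=(p_1,p_2,\dots)$ of such symbols put $h^p_k=h_{p_k}\circ\dots\circ h_{p_1}$.
For a backward orbit $\bb=(b^0,b^{-1},\dots)$ of
$f_{1,x}\times\dots\times f_{\ell-1,x}$ define
\begin{equation}\label{2.6}
S_j(x,\bb,p;t)=\sum_{k=1}^\infty(f_{j,x}^{k-1})'(b_j^{1-k})\,
\frac d{dt}\,a_j\big(x,b^{-k},h_k^p(t)\big).
\end{equation}
These are the slopes of the strong unstable curves of the linearized system
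(\ref{4.7}) below. By the usual distortion estimate
$|(h_k^p)^{(e)}|\le C_e(h_k^p)'$, $e\ge1$, the $k$-th term of (\ref{2.6}) and
each of its $t$-derivatives are $O(\te^k)$.

\begin{definition}\label{def2.2}
A point $x$ belongs to the \emph{nonintegrability set} $\cU$ if for all
$j<\ell$, all $\bb$ and all $p,\tilde p$ with $p_1\ne\tilde p_1$ the function
$S_j(x,\bb,p;\cdot)-S_j(x,\bb,\tilde p;\cdot)$ has no zero of infinite order.
\end{definition}

Replacing $t$ by $t+1$ only permutes the pairs $p,\tilde p$, and all
$t$-derivatives of $S_j$ are continuous in $(x,\bb,p,t)$ and in $f,B,A$. By
compactness, $\cU$ is open, and for each compact $\cK\subset\cU$ there are
$r\in\bbN$ and $c_0>0$ such that
\begin{equation}\label{2.7}
\max_{0\le e<r}\big|\partial_t^e\big(S_j(x,\bb,p;t)-S_j(x,\bb,\tilde p;t)\big)\big|
\ge c_0\quad\mbox{whenever }x\in\cK,\ p_1\ne\tilde p_1 .
\end{equation}
Hence the inclusion $\cK\subset\cU$ survives small perturbations of $f,B,A$.

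Our probability space is $[0,1]$ with Lebesgue measure $P$. The initial
conditions are
\begin{equation}\label{2.8}
X^\ve(0)=x_0,\quad\eta^\ve_\ell(0)=t,\quad\eta_j^\ve(0)=\vf_j(t)\ \ (j<\ell),
\quad t\in[0,1],
\end{equation}
where $\vf_j$ are $C^2$ functions with $|\vf_j'|,|\vf_j''|\le R_0$. The choice
$\vf_j(t)=t$ gives (\ref{1.1}), and constants are allowed as well.

\begin{theorem}\label{thm2.3}
Suppose that Assumption \ref{ass2.1} holds and that $\bar Z(u)\in\cU$ for all
$u\in[0,\cT]$. Then for any $\del_0,R_0>0$ there are $c,\ve_0>0$ such that for
all $\ve\le\ve_0$ and all initial conditions (\ref{2.8}),
\begin{equation}\label{2.9}
P\Big\{\max_{0\le n\le\cT/\ve}|X^\ve(n)-\bar Z(\ve n)|>\del_0\Big\}\le e^{-c/\ve}.
\end{equation}
\end{theorem}

In particular, the convergence is almost sure along $\ve=1/N$, and $P$ may be
replaced by any measure with a bounded density.

\begin{theorem}\label{thm2.4}
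Fix $f_1,\dots,f_\ell$ as in Assumption \ref{ass2.1} and a compact set
$\cK\subset\bbR^d$.

(i) The pairs $(B,A)$ for which $\cK\subset\cU$ form an open dense subset of
$C_b^\infty$.

(ii) Suppose that for no $x\in\cK$ and $j<\ell$ does $\partial_xf_j(x,\cdot)$
vanish along a whole forward orbit of $f_{j,x}$. Then for $A=0$ the functions
$B$ for which $\cK\subset\cU$ form an open dense subset of $C_b^\infty$.
\end{theorem}

\begin{theorem}\label{thm2.5}
Let $\ell=2$, $d=4$ and $F_x(y)=2y+x_3$. There is $B\in C_b^\infty$ such that
for the system (\ref{1.1}) with $X^\ve(0)=0$, a uniformly distributed common
initial point, $\ve=1/N$ and all $N\ge10$,
\[
P\Big\{\max_{0\le n\le3/\ve}|X^\ve(n)-\bar Z(\ve n)|>\tfrac13\Big\}\ge1-\frac2N .
\]
\end{theorem}

Applying Theorem \ref{thm2.4} to an increasing sequence of balls we obtain the
following.

\begin{corollary}\label{cor2.6}
For any $f_1,\dots,f_\ell$ as in Assumption \ref{ass2.1} there is a residual
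set of $(B,A)$ for which (\ref{2.9}) holds for every $x_0$ and $\cT$. For the
system (\ref{1.1}) satisfying Assumption \ref{ass2.1} the same is true for a
residual set of $B$, provided some partial derivative $\partial F/\partial x_i$
is everywhere positive.
\end{corollary}

\begin{example}\label{ex2.7}
Consider (\ref{1.1}) with $d=1$, $F_x(y)=qy+x$ for an integer $q\ge2$, and
$B=G_0(x,b)+G_1(x,b)\cos2\pi\eta_\ell$, where $G_1$ has no zeros. Then
$s_j=1/(q-1)$, and as $e\to\infty$,
\[
(q-1)\big(q^\ell/2\pi\big)^e\,\partial_t^{e-1}S_j(x,\bb,p;t)=
G_1(x,b^{-1})\cos\big(2\pi h_{p_1}(t)+e\pi/2\big)+o(1).
\]
If $p_1\ne\tilde p_1$ then $h_{p_1}(t)\ne h_{\tilde p_1}(t)$ in $\bbT$, so these
cosines differ either for all even or for all odd $e$. Thus $\cU=\bbR$. Over a
compact set of $x$'s the condition persists for all nearby nonlinear $F$ and
all nearby $B$.
\end{example}

The proof of Theorem \ref{thm2.3} starts with the representation
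$B=\bar B+B_1+\dots+B_\ell$, where
\begin{equation}\label{2.10}
B_j(x,\eta_1,\dots,\eta_j)=\int B\,d\mu_{j+1,x}\cdots d\mu_{\ell,x}-
\int B\,d\mu_{j,x}\cdots d\mu_{\ell,x}
\end{equation}
has zero mean in $\eta_j$. To average $B_j$, $j<\ell$, near time $n$ we
condition on the past up to a stopping time of order $\ln\frac1\ve$ before $n$.
It is chosen so that $\eta_1^\ve(n),\dots,\eta^\ve_{j-1}(n)$ are already almost
determined, while $\eta^\ve_j(n)$ is still spread over distances of order one.
In Section \ref{sec4} we show that $\eta_j^\ve(n)$ is then close to a
bi-Lipschitz image of a function of Weierstrass type evaluated at a random
point. By Section \ref{sec3} such a variable has almost full entropy, so it
avoids the exponentially small set where the time averages of $B_j$ are large.
Section \ref{sec5} completes the proof. Theorems \ref{thm2.4} and \ref{thm2.5}
are proved in Sections \ref{sec6} and \ref{sec7}.

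\section{Entropy estimates for the linearized motion}\label{sec3}

Fix a compact set $\cK\subset\cU$ and $j<\ell$. A \emph{configuration} consists
of a point $x\in\cK$ and a two-sided orbit $(b^n)_{n\in\bbZ}$ of
$f_{1,x}\times\dots\times f_{\ell-1,x}$. Given a configuration we write
$g=f_{\ell,x}$, $\La_n=f'_{j,x}(b_j^n)$, $\La_{m,n}=\La_m\cdots\La_{n-1}$,
$a_{j,n}(t)=a_j(x,b^n,t)$ and
\begin{equation}\label{3.1}
U_n(t)=\sum_{k=0}^\infty\La_{n,n+k+1}^{-1}\,a_{j,n+k}(g^kt).
\end{equation}
Note that $\la\le\La_n\le\te\min g'$. All constants in this section are
independent of the configuration, and $\log$ has base 2.

\begin{proposition}\label{prop3.1}
For any $C_*,\ka>0$ there is $N_0$ with the following property. Let
$N\ge N_0$, let $\Gam$ be a $C_*$-Lipschitz function on an interval $J$ with
$|J|\le2$, and let $\cE\subset\bbR$ be covered by at most $2^{(1-\ka)N}$
intervals of length $2^{-N}$. Then for every configuration,
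\[
\Leb\{t\in J:\ \Gam(t)+U_0(t)\in\cE\}\le\ka .
\]
\end{proposition}

For a bounded random variable $Y$, or for its law, let $H_i(Y)$ be the Shannon
entropy of $\lfloor2^iY\rfloor$ and let $H_{i,k}=H_{i+k}-H_i$. We use the
following elementary facts (see Section 3 of \cite{Ho}).
\begin{itemize}
\item[(H1)] $H_{i,k}$ takes values in $[0,k]$ and is concave in the law. It
equals the average of $H_{i,k}$ over the conditional laws on the dyadic
intervals of length $2^{-i}$.
\item[(H2)] $H_{i,k}(Y)$ changes by $O(1)$ if $Y$ is translated or perturbed by
$O(2^{-i-k})$. If $u2^{i'}$ is bounded away from $0$ and $\infty$ then
$H_{i+i',k}(uY)=H_{i,k}(Y)+O(1)$.
\end{itemize}
In particular, adding an independent variable lowers $H_{i,k}$ by at most a
constant. We also need Hochman's inverse theorem, which we state with its
conclusion averaged over the dyadic intervals of each level.

\begin{theorem}[{\cite[Theorem 2.7]{Ho}}]\label{thm3.2}
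For any $\ka>0$ and $m\in\bbN$ there is $\del_1>0$ such that the following
holds for all large $k$. If probability measures $\mu,\nu$ on $[0,1]$ satisfy
$H_k(\mu*\nu)<H_k(\mu)+\del_1k$, then there are disjoint sets
$\cI,\cJ\subset\{1,\dots,k\}$ with $|\cI\cup\cJ|>(1-\ka)k$ such that
$H_{i,m}(\mu)\ge(1-2\ka)m$ for $i\in\cI$ and $H_{i,m}(\nu)\le2\ka m$ for
$i\in\cJ$.
\end{theorem}

Let $t_0$ be the fixed point of the lift $g$ and let $I=[t_0,t_0+1)$. For a
word $w=w_1\dots w_n$ put $h_w=h_{w_1}\circ\dots\circ h_{w_n}$. The intervals
$I_w=h_w(I)$ with $|w|=n$ partition $I$. For a function $\Gam$ on $I$ define
$\Gam_w$ by induction, starting from $\Gam$ for the empty word and setting
$\Gam_{wi}=(\La_{|w|}\Gam_w+a_{j,|w|})\circ h_i$. Since
$\La_nU_n=a_{j,n}+U_{n+1}\circ g$, we have
\begin{equation}\label{3.2}
\La_{0,n}(\Gam+U_0)\circ h_w=\Gam_w+U_n\quad\mbox{on }I,\qquad n=|w|.
\end{equation}

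We call $\Gam$ a \emph{leaf} if $\Gam'=S_j(x,\bb,p;\cdot)$ for some $p$, where
$\bb=(b^0,b^{-1},\dots)$. By (\ref{2.6}), $\Gam_w$ is then a leaf of the
configuration shifted by $n$, with the sequence $(w_n,\dots,w_1,p_1,p_2,\dots)$.
A probability density $\rho$ on $I$ is called \emph{admissible} if
$|(\ln\rho)'|\le C_1$. Here $C_1$ is so large that
$(C_1+\sup|g''/g'|)/\la\le C_1$, and so the normalization of
$(\rho\circ h_w)h_w'$ is admissible together with $\rho$.

A \emph{standard variable} is $Y=\Gam(t)+U_0(t)$, where $\Gam$ is a leaf of
some configuration and $t$ has an admissible density. Its range has bounded
diameter. By (\ref{3.2}), conditionally on $t\in I_w$ the variable
$\La_{0,n}Y$ is again standard. Set
\[
\uH(k)=\inf\{H_{0,k}(Y):\ Y\mbox{ is a standard variable}\}.
\]
Given $i\ge0$, take the least $n$ with $\La_{0,n}\ge2^i$ and condition on the
intervals $I_w$, $|w|=n$. By (H1) and (H2),
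\begin{equation}\label{3.3}
H_{i,k}(Y)\ge\uH(k)-C\quad\mbox{for all }i,k\mbox{ and all standard }Y.
\end{equation}
Hence $\uH(i+k)\ge\uH(i)+\uH(k)-C$, and the limit $\al=\lim\uH(k)/k\le1$
exists. Our aim is to show that $\al=1$.

\begin{lemma}\label{lem3.3}
Suppose that $\al<1$ and let $\be>0$. There is $\del>0$ such that for all large
$k$ the following holds. If $Y$ is standard, $1/L\le u\le1$, and $Z\in[0,1)$ is
independent of $Y$ with $H_{0,k}(Z)\ge\be k$, then
$H_{0,k}(uY+Z)\ge(\al+\del)k$.
\end{lemma}

\begin{proof}
Multiply $uY$ and $Z$ by the same fixed small constant and translate them into
$[0,1]$. Let $\mu$ and $\nu$ be the resulting laws. All entropies change by
$O(1)$. Choose $\ka,c>0$ with $3\ka<\be$, $\ka<1-\al$ and
$(\be-3\ka)(1-\al-\ka)-\ka\ge2c$. By (\ref{3.3}) we can then fix $m$ so that
$H_{i,m}(\mu)\ge(\al-\ka)m$ for all $i\ge0$. Let $\del_1$ be given by
Theorem \ref{thm3.2}.

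If $H_k(\mu*\nu)\ge H_k(\mu)+\del_1k$ then
$H_k(\mu*\nu)\ge(\al+\del_1/2)k$ for large $k$. Otherwise we obtain the sets
$\cI$ and $\cJ$. For any measure on $[0,1]$,
$m^{-1}\sum_{i=1}^kH_{i,m}=H_k+O(m)$. For $\nu$ this gives
$|\cI|\ge(\be-3\ka)k-O(m)$. For $\mu$ it then gives
\[
H_k(\mu)\ge(\al-\ka)k+(1-\al-\ka)|\cI|-O(m)\ge(\al+2c)k-O(m).
\]
Since $H_k(\mu*\nu)\ge H_k(\mu)-C$, any $\del<\min(c,\del_1/2)$ will do.
\end{proof}

Let $Y=\Gam(t)+U_0(t)$ be standard, with $t$ having the density $\rho$, and let
$M$ be a large integer. Write $t=h_w(\tau)$ with $|w|=M$ and $\tau\in I$. Then
\begin{equation}\label{3.4}
V:=\La_{0,M}Y=\Gam_w(\tau)+U_M(\tau).
\end{equation}
The density $\bar\rho=\sum_w(\rho\circ h_w)h_w'$ of $\tau$ is admissible, being
a convex combination of admissible densities. The conditional probabilities
$\pi(w|\sig)=\rho(h_w\sig)h_w'(\sig)/\bar\rho(\sig)$ of $w$ given $\tau=\sig$
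satisfy
\begin{equation}\label{3.5}
\pi(w|\sig)\le C(\min g')^{-M}\quad\mbox{and}\quad
|\partial_\sig\ln\pi(w|\sig)|\le2C_1 .
\end{equation}
Let $\nu_\sig$ be the measure which gives the mass $\pi(w|\sig)$ to the point
$\Gam_w(\sig)$, for each $w$. The next lemma is the only place where
nonintegrability is used.

\begin{lemma}\label{lem3.4}
There are $R\in\bbN$ and $\be>0$ such that $EH_{0,RM}(\nu_\tau)\ge2\be RM$ for
all large $M$, uniformly in $Y$.
\end{lemma}

\begin{proof}
Let $w\ne\tilde w$ be words of length $M$. Write $w=w'v$ and
$\tilde w=\tilde w'v$, where $w'$ and $\tilde w'$ end with different symbols.
Then
\[
\Gam_w-\Gam_{\tilde w}=\La_{|w'|,M}\,\Del\circ h_v,\qquad
\Del=\Gam_{w'}-\Gam_{\tilde w'}.
\]
By (\ref{2.7}), $\max_{1\le e\le r}|\Del^{(e)}|\ge c_0$ on $I$, and the
derivatives of $\Del$ of orders $1,\dots,r+1$ are uniformly bounded. So $I$
splits into a bounded number of intervals, on each of which one of these
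derivatives of order $e\le r$ is at least $c_0/2$ in absolute value. On such an
interval the sublevel set estimate (see \cite{CCW}) gives
$\Leb\{|\Del|\le\varrho\}\le C\varrho^{1/e}$. Hence for $\varrho\le1$,
\[
\Leb\{\sig\in I:\ |\Gam_w(\sig)-\Gam_{\tilde w}(\sig)|\le\varrho\}
\le CL^M\varrho^{1/r}.
\]
There are at most $D^{2M}\le L^{2M}$ pairs of words. Choose $R$ with
$2^{R/r}\ge2L^3$. Then for all $\sig$ outside a set of measure $C2^{-M}$ the
points $\Gam_w(\sig)$ are more than $2^{-RM}$ apart, and for such $\sig$
(\ref{3.5}) gives $H_{RM}(\nu_\sig)\ge M\log\min g'-C$.

On the other hand, by (\ref{3.2}) the measure $\nu_\sig$ is supported on an
interval of length $C\La_{0,M}\le C(\te\min g')^M$. Hence
$H_0(\nu_\sig)\le M\log(\te\min g')+C$, and for the same $\sig$ we obtain
$H_{0,RM}(\nu_\sig)\ge M\log(1/\te)-C$. Since $\bar\rho$ is bounded, the lemma
follows with $\be=\log(1/\te)/(4R)$.
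\end{proof}

\begin{lemma}\label{lem3.5}
$\al=1$.
\end{lemma}

\begin{proof}
Suppose that $\al<1$. Take $R,\be$ from Lemma \ref{lem3.4} and $\del$ from
Lemma \ref{lem3.3}, and put $\ka=\del\be/4$. Fix a large $k$, and let $M$ be a
much larger multiple of $k$. We claim that there is $i_0=i_0(k)$ such that the
variable (\ref{3.4}) satisfies
\begin{equation}\label{3.6}
H_{i,k}(V)\ge(\al-2\ka)k+\del\big(EH_{i,k}(\nu_\tau)-\be k\big)
\quad\mbox{for all }i\ge i_0.
\end{equation}

Let $n$ be the least integer with $\La_{M,M+n}\ge2^i$, so that $n\ge i/\log L$.
For any word $v$ of length $n$ and $i\ge i_0(k)$,
\[
|I_v|\le(\min g')^{-n}\le\te^n\La_{M,M+n}^{-1}\le2^{-i-k}.
\]
Fix a word $w^0$ of length $M$ and put $Y^*=\Gam_{w^0}(\tau)+U_M(\tau)$. This is
a standard variable. So, conditionally on $\tau\in I_v$, it equals
$Y_v/\La_{M,M+n}$ with a standard $Y_v$.

Fix also $\sig\in I_v$. Leaves have bounded slopes, and so on the event
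$\{\tau\in I_v\}$,
\[
V=\Gam_w(\sig)-\Gam_{w^0}(\sig)+Y^*+O(2^{-i-k}).
\]
By (\ref{3.5}), the conditional law of $(w,\tau)$ on this event is at least
$1-2C_12^{-k}$ times the product of $\pi(\cdot|\sig)$ and the conditional law of
$\tau$. Since $k2^{-k}$ is bounded, (H1) and (H2) yield
\begin{equation}\label{3.7}
H_{i,k}(V\,|\,\tau\in I_v)\ge
H_{i,k}\big(\nu_\sig*\operatorname{law}(Y_v/\La_{M,M+n})\big)-C,
\end{equation}
where the left hand side is $H_{i,k}$ of the conditional law.

Decompose $\nu_\sig$ into its conditional measures on the dyadic intervals of
length $2^{-i}$, and rescale each of them to $[0,1)$. By (H1) and (H2) the right
hand side of (\ref{3.7}) is, up to a constant, at least the average of the
numbers $H_{0,k}(uY_v+Z)$. Here $u=2^i/\La_{M,M+n}\in[1/L,1]$, and $Z$ is
independent of $Y_v$ and has one of the rescaled laws. Each of these numbers is
at least $\uH(k)-C\ge(\al-\ka)k$. By Lemma \ref{lem3.3} it is at least
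$(\al+\del)k$ when $H_{0,k}(Z)\ge\be k$. By (H1) the dyadic intervals for which
this happens have total $\nu_\sig$-mass at least $H_{i,k}(\nu_\sig)/k-\be$.
Taking $k$ so large that the additive constants are below $\ka k$, we get
\[
H_{i,k}(V\,|\,\tau\in I_v)\ge(\al-2\ka)k+\del\big(H_{i,k}(\nu_\sig)-\be k\big)
\quad\mbox{for every }\sig\in I_v.
\]
Integrating against $\bar\rho(\sig)d\sig$ and using concavity we obtain
(\ref{3.6}).

Now sum (\ref{3.6}) over $i=0,k,\dots,RM-k$. The terms with $i<i_0$ cause an
error depending only on $k$. By Lemma \ref{lem3.4},
\[
H_{0,RM}(V)\ge(\al+\del\be/2)RM-O_k(1).
\]
Let $i_M=\lfloor\log\La_{0,M}\rfloor$ and $N=(R+\lceil\log L\rceil)M$, so that
$N\ge i_M+RM$. By (H2) and (\ref{3.3}),
\[
H_{0,N}(Y)\ge\uH(i_M)+H_{0,RM}(V)+\uH(N-i_M-RM)-C\ge
\al N+\tfrac12\del\be RM-o(M)
\]
as $M\to\infty$, uniformly in $Y$. This contradicts $\uH(N)/N\to\al$.
\end{proof}

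\begin{proof}[Proof of Proposition \ref{prop3.1}]
The function $U_0$ is periodic, $J$ is covered by three integer translates of
$I$, and $\Gam$ extends to them with the same Lipschitz constant. So it
suffices to show that $P\{Y\in\cE\}\to0$ uniformly as $N\to\infty$, where
$Y=\Gam(t)+U_0(t)$ and $t$ is uniformly distributed on $I$.

If $\Gam^0$ is a leaf and $|w|=n$, then
$\Gam_w-\Gam_w^0=\La_{0,n}(\Gam-\Gam^0)\circ h_w$ has oscillation at most
$C\te^n$. Therefore the argument which gave (\ref{3.3}) shows that
$H_{i,k}(Y)\ge\uH(k)-C$ for all $i\ge i_1(k,C_*)$. By Lemma \ref{lem3.5},
$H_N(Y)/N\to1$ uniformly.

The set $\cE$ is covered by at most $2\cdot2^{(1-\ka)N}$ dyadic intervals of
length $2^{-N}$. Let $q$ be the probability that $Y$ lies in their union. As
the range of $Y$ has bounded diameter, $H_N(Y)\le q(1-\ka)N+(1-q)N+C$. Hence
$q\le(N-H_N(Y)+C)/(\ka N)\to0$.
\end{proof}

\section{Standard pairs and linearization}\label{sec4}

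In this section and the next one $\ve$ is small, and constants may depend on
$R_0$ but not on $\ve$. A \emph{standard pair} consists of a curve
$\gam(t)=(x(t),\vf(t),t)$, $t\in J$, with $1\le|J|\le2$ and
$\vf(t)\in\bbR^{\ell-1}$, and of a probability density $\rho$ on $J$, such that
\begin{equation}\label{4.1}
|\vf_j'|\le c_1,\quad|x'|\le c_2\ve,\quad|\vf_j''|\le c_3,\quad
|x''|\le c_4\ve,\quad|(\ln\rho)'|\le c_5 .
\end{equation}

Apply one step of (\ref{2.1}) to $\gam$. The last coordinate becomes
$G(t)=f_\ell(x(t),t)+\ve A_\ell(\gam(t))$, with $G'=f_\ell'+O(\ve)$ and
$G''=f_\ell''+O(\ve)$. So $G'\ge\la$ and $f_j'/G'\le\te_1=(1+\te)/2$ for
$j<\ell$. The image is a graph $(\hat x,\hat\vf)$ over $G(J)$, and with its
derivatives evaluated at $G(t)$ we have
\begin{align*}
\hat\vf_j'G'&=f_j'\vf_j'+O(\ve),&
\hat\vf_j''G'^2+\hat\vf_j'G''&=f_j'\vf_j''+f_j''\vf_j'^2+O(\ve),\\
\hat x'G'&=x'+\ve(B\circ\gam)',&
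\hat x''G'^2+\hat x'G''&=x''+\ve(B\circ\gam)''.
\end{align*}
The new density is $(\rho/G')\circ G^{-1}$, and its logarithmic derivative is
at most $(c_5+C)/\la$ in absolute value. Choose $c_1=R_0$, then
$c_2,c_3,c_4,c_5$ large enough in this order, with $c_3\ge R_0$, and finally
$\ve$ small. These formulas show that the bounds (\ref{4.1}) are preserved.
Cutting $G(J)$ into $\lfloor|G(J)|\rfloor$ equal parts, we represent the image
as a convex combination of standard pairs.

Starting with (\ref{2.8}) and repeating this construction, we obtain a
filtration $\cF_n$ generated by finite partitions of $[0,1]$ into intervals. On
each atom of $\cF_n$ the point $(X^\ve(n),\eta^\ve(n))$ is distributed
according to a standard pair. Since
$|\hat\vf_j'|\le\te_1|\vf_j'|+C\ve$, for
$n\ge n_\ve=\lceil\ln\ve/\ln\te_1\rceil$ all these pairs satisfy
$|\vf_j'|\le c_6\ve$ with some constant $c_6$. We call such pairs \emph{flat}.

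Fix a flat pair, a point $t^*\in J$ and $j<\ell$. Let $(x_k(t),\eta_k(t))$ be
the orbit of $\gam(t)$ under (\ref{2.1}), lifted continuously in $t$. Its
values at $t=t^*$ are marked by an asterisk. Put
\begin{gather*}
\tilde f_k(y)=f_{j,x_k^*}(y)+\ve A_j(x_k^*,\eta_k^*),\qquad
\Psi_k=\tilde f_{k-1}\circ\dots\circ\tilde f_0,\\
\Pi_k=\prod_{i=0}^{k-1}f'_{j,x_i^*}(\eta^*_{j,i}),\qquad
\zeta_k(t)=\Psi_k^{-1}(\eta_{j,k}(t)).
\end{gather*}
Then $\Psi_k(\eta^*_{j,0})=\eta^*_{j,k}$. The maps $\tilde f_k$ are uniformly
expanding with bounded second derivatives, and so by bounded distortion
\begin{equation}\label{4.2}
C^{-1}\le\Pi_k\cdot(\Psi_k^{-1})'\le C\quad\mbox{on }
[\eta^*_{j,k}-2,\eta^*_{j,k}+2].
\end{equation}
Since $B$ is bounded,
\begin{equation}\label{4.3}
|x_k(t)-x_k^*|\le C\ve(k+1).
\end{equation}

\begin{lemma}\label{lem4.1}
There is $\ka_1\in(0,1)$ such that if $\ve\Pi_N\le\ka_1$, then for all
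$k\le N$, $i\le j$ and $t\in J$,
\begin{gather}
|\eta_{i,k}(t)-\eta^*_{i,k}|\le\min\big(1,\ C\ve\te^{(j-i)k}\Pi_k\big),
\label{4.4}\\
|\zeta_N(t)-\zeta_k(t)|\le C\ve(k+1)\la^{-k}.\label{4.5}
\end{gather}
Moreover, the product $\Pi_N$ computed along the orbit of any other point of
$\gam$ is at most $C\Pi_N$.
\end{lemma}

\begin{proof}
By (\ref{4.3}), $|\eta_{j,m+1}-\tilde f_m(\eta_{j,m})|\le C\ve(m+1)$. For $m<N$
this is at most $C'\ve\Pi_N\le1$ if $\ka_1$ is small.

Suppose that $k<N$ and $|\eta_{j,m}-\eta^*_{j,m}|\le1/L$ for all $m\le k$,
which is true for $k=0$. Then for these $m$ both $\tilde f_m(\eta_{j,m})$ and
$\eta_{j,m+1}$ lie within distance 2 of $\eta^*_{j,m+1}$. By (\ref{4.2}),
$|\zeta_{m+1}-\zeta_m|\le C\ve(m+1)\la^{-m}$. By flatness
$|\zeta_0-\eta^*_{j,0}|\le C\ve$, and hence
$|\zeta_{k+1}-\eta^*_{j,0}|\le C\ve$. Using (\ref{4.2}) again we get
\[
|\eta_{j,k+1}-\eta^*_{j,k+1}|\le C\ve\Pi_{k+1}\le C\ka_1\le1/L
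\]
for small $\ka_1$. This induction proves (\ref{4.5}), and (\ref{4.4}) for
$i=j$. For $i<j$ we apply the result with $i$ in place of $j$, noting that by
(\ref{2.2}) the corresponding product is at most $\te^{(j-i)k}\Pi_k$.

Finally, $\ln f_j'$ is Lipschitz, and
$\sum_{k<N}(|x_k-x_k^*|+|\eta_{j,k}-\eta_{j,k}^*|)\le C\ve(N^2+\Pi_N)\le C$.
This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem4.2}
Let $\cK\subset\cU$ be compact and let $c_*,\ka>0$. There is $M_0$ such that
for each $M\ge M_0$ and all $\ve\le\ve(M)$ the following holds. Suppose that
$x_0^*\in\cK$ and $c_*\le\ve\Pi_N\le\ka_1$, and let $\cE\subset\bbT$ be covered
by at most $2^{(1-\ka)M}$ intervals of length $2^{-M}$. Then
\[
\int_{\{t\in J:\ \eta_{j,N}(t)\in\cE\}}\rho(t)\,dt\le\ka .
\]
\end{lemma}

\begin{proof}
Take a configuration with $x=x_0^*$ and $b^0=\vf(t^*)$, choosing its past
arbitrarily. Put $\xi_k=(x_k(t)-x_k^*)/\ve$ and
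$\upsilon_k=(\eta_{j,k}(t)-\eta_{j,k}^*)/\ve$. For a fixed $k$ these are
$O_k(1)$, and by flatness $(x_k(t),\eta_k(t))=(x,b^k,g^kt)+O_k(\ve)$. Taylor's
formula gives
\begin{equation}\label{4.6}
\begin{split}
\xi_{k+1}&=\xi_k+B(x,b^k,g^kt)-B(x,b^k,g^kt^*)+O_k(\ve),\\
\upsilon_{k+1}&=\La_k\upsilon_k+\partial_xf_j(x,b_j^k)\xi_k\\
&\qquad+A_j(x,b^k,g^kt)-A_j(x,b^k,g^kt^*)+O_k(\ve).
\end{split}
\end{equation}
By (\ref{2.4}) and (\ref{2.5}) the combination
$y_k=\upsilon_k+s_j(x,b_j^k)\xi_k$ satisfies
\begin{equation}\label{4.7}
y_{k+1}=\La_ky_k+a_{j,k}(g^kt)-a_{j,k}(g^kt^*)+O_k(\ve).
\end{equation}
Set $\Gam(t)=y_0(t)-U_0(t^*)$. By flatness its Lipschitz constant is bounded
independently of $\ve$. Solving (\ref{4.7}) we find
$y_k/\La_{0,k}=\Gam+U_0+O(\la^{-k})+O_k(\ve)$.

Next, $|y_k-\upsilon_k|\le C(k+1)$ by (\ref{4.3}), and
$(\zeta_k-\eta^*_{j,0})/\ve=\upsilon_k/\La_{0,k}+O_k(\ve)$. Together with
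(\ref{4.5}) this shows that for each fixed $k\le N$,
\[
\ve^{-1}\big(\zeta_N(t)-\eta^*_{j,0}\big)=\Gam(t)+U_0(t)
+O\big((k+1)\la^{-k}\big)+O_k(\ve).
\]
Since $\ve L^N\ge c_*$, we have $N\to\infty$ as $\ve\to0$. Choosing first $k$
large and then $\ve$ small, we make the error less than $2^{-M}$.

By (\ref{4.4}), $\eta_{j,N}(t)$ lies within distance 1 of $\eta^*_{j,N}$. On
this interval the map $y\mapsto\ve^{-1}(\Psi_N^{-1}(y)-\eta^*_{j,0})$ is
Lipschitz with constant $C/c_*$, by (\ref{4.2}). Hence $\eta_{j,N}(t)\in\cE$
implies that $\Gam(t)+U_0(t)$ belongs to a fixed set covered by
$C'2^{(1-\ka)M}$ intervals of length $2^{-M}$, where $C'$ does not depend on
$M$. As $\rho\le e^{2c_5}$, it remains to apply Proposition \ref{prop3.1} with
$\frac12\ka e^{-2c_5}$ in place of $\ka$.
\end{proof}

\section{Averaging of the slow motion}\label{sec5}

We now prove Theorem \ref{thm2.3}, omitting the superscript $\ve$. We may
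assume that the closed $3\del_0$-neighborhood $\cK$ of $\bar Z([0,\cT])$ lies
in $\cU$. Let $\chi:\bbR^d\to[0,1]$ be a Lipschitz function which equals 1 on
the closed $\del_0$-neighborhood and vanishes outside the
$2\del_0$-neighborhood.

First we recall a standard estimate. Let $f=f_{j,x}$ with $x\in\cK$, and let
$\psi_0,\psi_1,\dots$ be functions on $\bbT$ with zero $\mu_{j,x}$-mean and
uniformly bounded Lipschitz norms. Then for each $\del>0$ there are $c,C>0$,
depending only on $\del$, $\cK$ and the bound for the norms, such that
\begin{equation}\label{5.1}
\Leb\Big\{y\in\bbT:\ \Big|\frac1K\sum_{k=0}^{K-1}\psi_k(f^ky)\Big|>\del\Big\}
\le Ce^{-cK}\quad\mbox{for all }K.
\end{equation}
Indeed, let $\cL$ be the transfer operator of $f$ with respect to $\mu_{j,x}$.
The functions $u_k=\sum_{i<k}\cL^{k-i}\psi_i$ are uniformly bounded, and
$d_k=\psi_k+u_k-u_{k+1}\circ f$ satisfies $\cL d_k=0$. So $d_k\circ f^k$ are
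bounded reverse martingale differences, and their sum differs from the one in
(\ref{5.1}) by $u_K\circ f^K$. The Azuma--Hoeffding inequality gives
(\ref{5.1}).

Next we define the stopping times. Mark the midpoint of each atom of each
$\cF_m$. For $j<\ell$ and $n_\ve\le m\le n$ let $Q_j(m,n)$ be the
$\cF_m$-measurable variable whose value on an atom is
\[
\ve\prod_{i=m}^{n-1}f'_{j,X(i)}(\eta_j(i))
\]
computed at its marked point. Put $\ka_0=\ka_1/L$ and
$n'_\ve=n_\ve+\lceil\log_\la\frac1\ve\rceil$. For $n\ge n_\ve'$ define
\[
m_j(n)=\min\{m\ge n_\ve:\ Q_j(m,n)\le\ka_0\}\ \ (j<\ell),\qquad m_\ell(n)=n.
\]
These are stopping times, and they are nondecreasing in $n$ because $Q_j(m,n)$
increases with $n$. For $j<\ell$ we have $Q_j(n_\ve,n)\ge1$ and $Q_j(n,n)=\ve$,
so $n_\ve<m_j(n)\le n$.

Let $j<\ell$ and $m=m_j(n)$. The marked point of the $\cF_m$-atom lies in its
parent $\cF_{m-1}$-atom, and the product along its orbit from time $m-1$,
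multiplied by $\ve$, is at most $LQ_j(m,n)\le\ka_1$. Apply the last assertion
of Lemma \ref{lem4.1} to the parent curve with this reference point. It gives
$\ka_0<Q_j(m-1,n)\le CLQ_j(m,n)$. Hence for some $c_*>0$,
\begin{equation}\label{5.2}
c_*\le Q_j(m_j(n),n)\le\ka_0\quad\mbox{and}\quad
C^{-1}\ln\tfrac1\ve\le n-m_j(n)\le C\ln\tfrac1\ve,\qquad j<\ell.
\end{equation}

For an integer $K$ and $B_j$ from (\ref{2.10}) set
\[
W_j(n)=\chi(X(n))\Big|\frac1K\sum_{k=n}^{n+K-1}
B_j\big(X(k),\eta_1(k),\dots,\eta_j(k)\big)\Big|.
\]

\begin{lemma}\label{lem5.1}
For any $\del>0$ there are $K$ and a multiple $K'$ of $K$ such that for all
small $\ve$, all $j\le\ell$ and all $n\ge n'_\ve$,

(i) $E\big(W_j(n)\,|\,\cF_{m_j(n)}\big)\le\del$;

(ii) the oscillation of $W_j(n)$ on each atom of $\cF_{m_j(n+K')}$ is at most
$\del$.
\end{lemma}

\begin{proof}
(i) Consider an atom of $\cF_{m_j(n)}$ on which $W_j(n)\not\equiv0$. Let $x$ be
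the value of $X(m_j(n))$ at its marked point, and let $\eta_i^*$ be the value of
$\eta_i(n)$ there. Below, $o(1)$ denotes terms which tend to zero uniformly as
$\ve\to0$ with $K$ fixed.

By (\ref{4.3}) and (\ref{5.2}), on this atom $X(n+k)=x+o(1)$ for $0\le k<K$. In
particular $x\in\cK$. It follows that
$\eta_i(n+k)=f_{i,x}^k(\eta_i(n))+o(1)$. For $i<j$ we also have
$\eta_i(n)=\eta_i^*+o(1)$. This follows from (\ref{4.4}) and (\ref{5.2}) if
$j<\ell$, and from flatness if $j=\ell$. Therefore
\[
W_j(n)\le\Phi(\eta_j(n))+o(1),\qquad
\Phi(y)=\Big|\frac1K\sum_{k=0}^{K-1}\psi_k(f_{j,x}^ky)\Big|,
\]
where $\psi_k=B_j(x,f_{1,x}^k\eta_1^*,\dots,f^k_{j-1,x}\eta^*_{j-1},\cdot)$.
These functions are not random on the atom, have zero $\mu_{j,x}$-mean and are
uniformly Lipschitz.

Let $\cE=\{\Phi>\del/2\}$ and $M=\lceil K\log_2L\rceil$. On an interval of
length $2^{-M}$ the function $\Phi$ varies by at most $C/K$. So for large $K$
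each dyadic interval of this length which meets $\cE$ lies in
$\{\Phi>\del/4\}$. By (\ref{5.1}) there are at most $Ce^{-cK}2^M$ such
intervals. For large $K$ this is at most $2^{(1-\ka)M}$ with some $\ka>0$
independent of $K$, and we may assume that $\ka\sup|B_j|\le\del/4$.

If $K$ is large and $\ve$ is small, the conditional probability of
$\{\eta_j(n)\in\cE\}$ is at most $\ka$. For $j<\ell$ this follows from
Lemma \ref{lem4.2} and (\ref{5.2}). For $j=\ell$ it holds because
$\eta_\ell(n)$ has a bounded conditional density. Thus the conditional
expectation of $W_j(n)$ is at most $\del/2+\del/4+o(1)$.

(ii) Let $n\le k<n+K$ and consider an atom of $\cF_{m_j(n+K')}$. If $j<\ell$
then $m_j(n+K')\le n$ for small $\ve$, by (\ref{5.2}). By (\ref{4.3}) and
(\ref{4.4}), on this atom $X(k)$ varies by $o(1)$ and each $\eta_i(k)$,
$i\le j$, varies by at most $C\la^{K-K'}$. If $j=\ell$ the same is true, since
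at time $k$ the atom is mapped to a piece of a flat curve over an interval of
length at most $2\la^{K-K'}$. It remains to take $K'$ large.
\end{proof}

Let $\hat W_j(n)$ be the supremum of $W_j(n)$ over the atom of
$\cF_{m_j(n+K')}$ containing the given point. By Lemma \ref{lem5.1},
$E(\hat W_j(n)|\cF_{m_j(n)})\le2\del$. When $n$ runs through one residue class
modulo $K'$, the variables $\hat W_j(n)-E(\hat W_j(n)|\cF_{m_j(n)})$ are bounded
martingale differences. Apply the Azuma--Hoeffding inequality for each $j$ and
for each of the $K'/K$ classes consisting of multiples of $K$. We obtain that
outside an event of probability $Ce^{-c/\ve}$,
\begin{equation}\label{5.3}
\ve K\sum_{j=1}^\ell\ \sum_{n\in K\bbN,\ n_\ve'\le n\le\cT/\ve}W_j(n)
\le3\ell\del\cT+o(1).
\end{equation}

Suppose that (\ref{5.3}) holds, that $n\le\cT/\ve$, and that
$|X(k)-\bar Z(\ve k)|\le\del_0$ for all $k<n$. Then $\chi(X(k))=1$ for these
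$k$. The first $n'_\ve$ steps and the incomplete blocks contribute
$O(\ve\ln\frac1\ve)$ to $X(n)$, and so
\[
\Big|X(n)-x_0-\ve\sum_{k<n}\bar B(X(k))\Big|\le3\ell\del\cT+o(1).
\]
The same bound holds for all earlier times. Since $\bar B$ is Lipschitz on
$\cK$, Gronwall's inequality gives
$|X(n)-\bar Z(\ve n)|\le(3\ell\del\cT+o(1))e^{C\cT}$, with $C$ independent of
$\del$. This is less than $\del_0$ if $\del$ and then $\ve$ are small. Induction
on $n$ completes the proof of Theorem \ref{thm2.3}.\qed

\section{Genericity of nonintegrability}\label{sec6}

We prove Theorem \ref{thm2.4}. Openness was noted after (\ref{2.7}), and it
suffices to prove density for each $j<\ell$ separately. Code a backward orbit
$\bb$ by $b^0\in[0,1]^{\ell-1}$ and a sequence of inverse branches. Then the
tuples $\om=(x,\bb,p,\tilde p,t)$ with $x\in\cK$, $p_1\ne\tilde p_1$ and
$t\in[0,1]$ form a compact space $\Om$. Let $G$ stand for $(B,A)$ in case (i)
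and for $B$ in case (ii). For $r\ge2$ put
\[
T_\om G=\Big(\partial_t^e\big(S_j(x,\bb,p;t)-S_j(x,\bb,\tilde p;t)\big)
\Big)_{0\le e<r}\in\bbR^r .
\]
This is linear in $G$ and continuous in $\om$. We have to perturb $G$ so that
$T_\om G\ne0$ for all $\om\in\Om$.

\begin{lemma}\label{lem6.1}
For each $\om$ the map $T_\om$ has rank at least $r-1$.
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(\bbT)$. In case (i) take $B=0$ and $A_j=\psi(\eta_\ell)$,
and in case (ii) take $B=\psi(\eta_\ell)v$ with $v\in\bbR^d$. Write
$z_k=h_k^p$ and $\tilde z_k=h_k^{\tilde p}$. Then $T_\om G$ consists of the
derivatives of orders $1,\dots,r$ at $t$ of the function
\begin{equation}\label{6.1}
\sum_{k\ge1}q_k\big(\psi\circ z_k-\psi\circ\tilde z_k\big),
\end{equation}
the series being differentiated term by term. Here
$q_k=(f_{j,x}^{k-1})'(b_j^{1-k})$ in case (i), and in case (ii) this number is
multiplied by $s_j(x,b_j^{1-k})v$.

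We can choose $v$ so that some $q_k\ne0$. Indeed, otherwise $s_j(x,\cdot)$
vanishes along $(b_j^{-k})_{k\ge0}$, and hence on the set of its limit points.
This set is nonempty and is mapped into itself by $f_{j,x}$. By (\ref{2.4}),
$\partial_xf_j$ vanishes on it, contrary to the assumption.

Suppose that a functional $\sum_{e=1}^{e_0}\be_e\partial_t^e$ with
$\be_{e_0}\ne0$ annihilates (\ref{6.1}) at $t$ for all $\psi$. Fix $z\in\bbT$
and take $\psi(y)=(y-z)^{e_0}\chi_0((y-z)/\varrho)$, where $\chi_0$ is a bump
function equal to 1 near 0. As $\varrho\to0$ the derivatives of $\psi$ of
orders below $e_0$ tend to zero uniformly. The derivative of order $e_0$ stays
bounded and tends pointwise to $e_0!$ times the indicator of $\{z\}$. By the
distortion estimate and dominated convergence,
\begin{equation}\label{6.2}
\sum_{k:\ z_k(t)=z}q_k\,z_k'(t)^{e_0}=
\sum_{k:\ \tilde z_k(t)=z}q_k\,\tilde z_k'(t)^{e_0},
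\end{equation}
where points are compared in $\bbT$.

The map $g$ is injective on its periodic points, so one of the two distinct
preimages $z_1(t),\tilde z_1(t)$ of $t$ is not periodic. Say it is
$\tilde z_1(t)$. Choose $k$ with $q_k\ne0$ and put $z=\tilde z_k(t)$. Then $z$
is not periodic, and so it occurs at most once in any backward orbit. Thus the
right hand side of (\ref{6.2}) is a single nonzero term. Hence the left hand
side is a single term too, with some index $k'$, and $k'\ne k$ because
$z_1(t)\ne\tilde z_1(t)$. Now (\ref{6.2}) reads
\[
q_{k'}/q_k=\big((g^{k'})'(z)/(g^k)'(z)\big)^{e_0}.
\]
The base of this power is positive and different from 1, and $z,k,k'$ do not
depend on the functional. So all nonzero annihilating functionals have the same
order $e_0$, and therefore they span a space of dimension at most one.
\end{proof}

The rest is a dimension count of a familiar kind (cf. \cite{SYC}). By
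Lemma \ref{lem6.1} and compactness of $\Om$ there is a finite dimensional
subspace $\mathcal V\subset C_b^\infty$, equipped with a Euclidean norm, on
which the $(r-1)$-th singular value of $T_\om$ is bounded away from zero
uniformly in $\om$. Fix $G$ and let $\mathcal V_1$ be the unit ball of
$\mathcal V$. Then for all $\om$ and $\varrho>0$,
\begin{equation}\label{6.3}
\Leb\{G'\in\mathcal V_1:\ |T_\om(G+G')|\le\varrho\}\le C\varrho^{r-1}.
\end{equation}

We claim that there is $\Del$, independent of $r$, with the following property.
For each $n$ the space $\Om$ can be divided into at most $Ce^{\Del n}$ pieces on
each of which $T_\om(G+G')$ varies by at most $C\te^n$, for every
$G'\in\mathcal V_1$. The constants $C$ may depend on $r$, $G$ and $\mathcal V$.

Indeed, the terms of (\ref{2.6}) with $k>n$ contribute $O(\te^n)$. Fix the
first $n$ symbols in the codes of $\bb,p,\tilde p$, which can be done in
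$e^{O(n)}$ ways. Then for $k\le n$ the points $b^{-k}$, $h_k^p(t)$ and
$h_k^{\tilde p}(t)$ are compositions of uniform contractions depending smoothly
on $x$. So their derivatives of each order in $(x,b^0,t)$ are bounded uniformly
in $k$. Let $\be_0$ be a H\"older exponent of $s_j$. The contribution of the
first $n$ terms is then $\be_0$-H\"older in $(x,b^0,t)$, with constant at most
$C(2L)^n$. Dividing the range of $(x,b^0,t)$ into cubes of side
$(\te/2L)^{n/\be_0}$ proves the claim.

Apply (\ref{6.3}) at one point of each piece. The set of $G'\in\mathcal V_1$
such that $T_\om(G+G')=0$ for some $\om$ has measure at most
$Ce^{\Del n}\te^{(r-1)n}$, for every $n$. If $r$ is chosen with
$e^\Del\te^{r-1}<1$, this measure is zero. So there are arbitrarily small
perturbations $G'$ as required, and Theorem \ref{thm2.4} follows.\qed

\section{Failure of the averaging principle}\label{sec7}

We prove Theorem \ref{thm2.5}. The first two slow variables will detect the
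moment $n=1/\ve$. At this moment $\eta_2$ displays binary digits of the initial
point which $\eta_1$ has not reached yet, and an exponentially small change of
$x_3$ erases them.

Let $\chi_0$ be a smooth function supported in $[-1,1]^2$ with
$\chi_0(0,0)=1$. Let $\sig_N:\bbT\to[0,1]$ be smooth functions with
$\sig_N(y)=y$ for $y\in[1/N,1-1/N]$ and $\|\sig_N\|_{C^k}\le C_kN^k$. Take
$\be\in C_b^\infty(\bbR)$ with $\be(u)=2u$ on $[0,3]$. Define
$B=(1,\be(x_1),B^{(3)},\cos2\pi\eta_1)$, where
\[
B^{(3)}(x,\eta)=-\sum_{M\ge10}M2^{1-M}\,
\chi_0\big(M^3(x_1-1),\,M^3(x_2-1+M^{-1})\big)\,\sig_M(\eta_2).
\]
The $M$-th term has $C^k$ norm $O(M^{3k+1}2^{-M})$, so $B\in C_b^\infty$. All
$F_x$ preserve Lebesgue measure. Hence the fourth component of $\bar B$
vanishes, and so does that of $\bar Z$.

Let $\ve=1/N$ with $N\ge10$, let $n\le3N$, and let $t$ be the common initial
point. Then $X_1(n)=n/N$ and $X_2(n)=X_1(n)^2-X_1(n)/N$. Suppose that the
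$M$-th term of $B^{(3)}$ is nonzero at time $n$. Then
\[
|X_1(n)-1|\le M^{-3}\quad\mbox{and}\quad|X_2(n)-1+M^{-1}|\le M^{-3},
\]
which imply $|N^{-1}-M^{-1}|\le5M^{-3}$. Since $M\ge10$, this forces $M=N$, and
then $n=N$. Therefore $X_3(n)=0$ for $n\le N$, while
\[
X_3(n)=w:=-2^{1-N}\sig_N(4^Nt)\quad\mbox{for }N<n\le3N .
\]

We have $\eta_1(N+1)=2^{N+1}t$, and $\eta_1(n+1)+w=2(\eta_1(n)+w)$ in $\bbT$ for
$N<n\le3N$. Hence
\[
\eta_1(2N)+w=4^Nt-\sig_N(4^Nt).
\]
With probability at least $1-2/N$ this equals $0$ in $\bbT$. On that event
$\eta_1(n)=-w$ for all $2N\le n\le3N$, and so
$X_4(3N)-X_4(2N)=\cos2\pi w>2/3$. Thus $|X_4|>1/3$ at one of the times $2N$ and
$3N$, which proves Theorem \ref{thm2.5}.\qed

\section{Concluding remarks}\label{sec8}

Theorem \ref{thm2.3} also describes the fast variables. Given
$\Phi\in C_b^\infty$, append to $X^\ve$ a coordinate with increments
$\ve\Phi(X^\ve(n),\eta^\ve(n))$. This does not change the functions $a_j$. So
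the sums $\ve\sum_{n\le\cT/\ve}\Phi(X^\ve(n),\eta^\ve(n))$ converge in
probability, with a bound of the form (\ref{2.9}), to
\[
\int_0^\cT\!\!\int\Phi(\bar Z(u),\eta)\,d\mu_{1,\bar Z(u)}(\eta_1)\cdots
d\mu_{\ell,\bar Z(u)}(\eta_\ell)\,du .
\]
In this sense the $\ell$ fast motions behave as if they had been started
independently.

Several questions are not settled here. We use (\ref{2.2}) both to keep the
curves aligned with the fastest direction and to produce the excess of entropy
in Lemma \ref{lem3.4}. We do not treat fast motions without this separation of
rates, in higher dimensions, or in continuous time. Families for which all
$F_x$ have a common fixed point violate the assumption of
Theorem \ref{thm2.4}(ii). For them (\ref{2.9}) is in general false when
$\eta_1^\ve$ starts at that point, so the diagonal initial condition would need
a separate argument. The example of Section \ref{sec7} uses a specific $x_0$,
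and we do not know whether averaging in measure with respect to $x_0$ holds
without any nonintegrability. Finally, Proposition \ref{prop3.1} comes with no
rate, and a Gaussian approximation of $X^\ve$ as in \cite{Ki2} would require a
quantitative version of it.

\begin{thebibliography}{ALOS}

\bibitem[ALOS]{ALOS} S. Alvarez, M. Leguil, D. Obata and B. Santiago,
\emph{Rigidity of u-Gibbs measures near conservative Anosov diffeomorphisms on
$\bbT^3$}, arXiv:2208.00126.

\bibitem[An]{An} D.V. Anosov, \emph{Averaging in systems of ordinary
differential equations with rapidly oscillating solutions}, Izv. Akad. Nauk
SSSR Ser. Mat. 24 (1960), 721--742.

\bibitem[Ba1]{Ba1} V. Baladi, \emph{Positive Transfer Operators and Decay of
Correlations}, World Scientific, Singapore, 2000.

\bibitem[Ba2]{Ba2} V. Baladi, \emph{Linear response, or else}, Proc. ICM Seoul
2014, Vol. III, 525--545.

\bibitem[Bak]{Bak} V.I. Bakhtin, \emph{Cram\'er asymptotics in the averaging
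method for systems with fast hyperbolic motions}, Proc. Steklov Inst. Math. 244
(2004), 58--79.

\bibitem[BHR]{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff
dimension of planar self-affine sets and measures}, Invent. Math. 216 (2019),
601--659.

\bibitem[CCW]{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional
van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999),
981--1015.

\bibitem[CS]{CS} M. Cantarino and B. Santiago, \emph{U-Gibbs measure rigidity
for partially hyperbolic endomorphisms on surfaces}, arXiv:2407.03780.

\bibitem[DL]{DL} J. De Simoi and C. Liverani, \emph{Limit theorems for
fast-slow partially hyperbolic systems}, Invent. Math. 213 (2018), 811--1016.

\bibitem[Do]{Do} D. Dolgopyat, \emph{Averaging and invariant measures}, Mosc.
Math. J. 5 (2005), 537--576.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Nonconventional ergodic averages}, Proc.
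Sympos. Pure Math. 50 (1990), 43--56.

\bibitem[Ho]{Ho} M. Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem[Ka]{Ka} A. Katz, \emph{Measure rigidity of Anosov flows via the
factorization method}, Geom. Funct. Anal. 33 (2023), 468--540.

\bibitem[Ki1]{Ki1} Yu. Kifer, \emph{Averaging principle for fully coupled
dynamical systems and large deviations}, Ergodic Theory Dynam. Systems 24
(2004), 847--871.

\bibitem[Ki2]{Ki2} Yu. Kifer, \emph{Nonconventional limit theorems in
averaging}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), 236--255.

\bibitem[KV1]{KV1} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional limit
theorems in discrete and continuous time via martingales}, Ann. Probab. 42
(2014), 649--688.

\bibitem[KV2]{KV2} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional large
deviations theorems}, Probab. Theory Related Fields 158 (2014), 197--224.

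\bibitem[RS]{RS} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type
functions}, Invent. Math. 226 (2021), 1057--1100.

\bibitem[SYC]{SYC} T. Sauer, J.A. Yorke and M. Casdagli, \emph{Embedology},
J. Stat. Phys. 65 (1991), 579--616.

\bibitem[Ts]{Ts} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14
(2001), 1011--1027.

\end{thebibliography}
\end{document}
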